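# A Complete Identification Criterion for Principal Causal Effects with Outcomes Truncated by Death and Missing Not at Random

Claude

*Autonomous unpublished manuscript*

**Abstract.** When patients in a trial die before their outcome is recorded, the usual causal target is the average effect among those who would survive under either treatment. Many sufficient conditions for identifying it are known, most of them built on monotonicity of survival. We give a necessary and sufficient condition. It applies to causal diagrams with arbitrary hidden variables, post-treatment covariates, a confounded treatment and a nonignorably missing outcome, and it can be checked in polynomial time. When it holds, it yields an identification formula. When it fails and the outcome does not cause its own missingness, the sharp bounds have positive width at almost every law generated by monotone mechanisms, so no rank condition restores identification there. We also obtain complete criteria for the complier average causal effect and for joint distributions of potential outcomes. The proofs rest on a complete algebraic test for arbitrary counterfactual probabilities under monotone structural equations.

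## 1 Introduction

In long clinical trials, the outcome is often unavailable for two different reasons. Consider an HIV trial that compares two regimens by the CD4 count after two years. Some patients die earlier, and their count is undefined. Others survive but miss the final visit, possibly because of unrecorded poor health.

Principal stratification handles the first problem by comparing treatments among patients who would survive under both (Robins, 1986; Frangakis and Rubin, 2002). The resulting contrast is the survivor average causal effect (SACE). It is customary to assume monotonicity, meaning that treatment causes no deaths. Even then, the treated survivors are a mixture of two strata, and in general only bounds are available (Zhang and Rubin, 2003).

The literature has resolved such mixtures one model at a time. Imbens and Angrist (1994) use an exclusion restriction, and Ding and Lu (2017) use principal ignorability. Tchetgen Tchetgen (2014) and Stensrud et al. (2023) use post-treatment covariates. Ding et al. (2011), Wang et al. (2017) and Jiang and Ding (2021) use a proxy for the stratum. Li et al. (2024), the starting point of this paper, combine a proxy with a shadow variable to handle a binary outcome missing not at random. Each of these results gives sufficient conditions. None tells an investigator whose diagram is not on the list whether the effect is identifiable.

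Without monotonicity, that question has complete answers for interventions (Huang and Valtorta, 2006; Shpitser and Pearl, 2008) and for path-specific effects (Avin et al., 2005; Shpitser, 2013). Their counterexamples need not be monotone, and monotonicity does change the answer. The complier effect is one example. Another is the natural direct effect with a monotone binary post-treatment confounder (Tchetgen Tchetgen and VanderWeele, 2014). The closest earlier work is that of Maiti et al. (2025), who give a sound algorithm for counterfactuals under monotone structural equations. We know of no completeness result under monotonicity.

This paper provides one. The main obstruction is a pair of paths that leave the treatment, or a variable it affects, and end at survival and at the outcome. We determine exactly which pairs are harmless. With one monotone variable and complete data, our condition on these pairs reduces to Shpitser's recanting district criterion, and the new content is its necessity. With further monotone binary variables, it also identifies effects that this criterion rejects.

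Section 2 states the criterion, and Section 3 discusses estimation. Section 4 describes what happens when the criterion fails and treats general counterfactuals. Section 5 gives examples, and Section 6 discusses limitations. All proofs are in the supplementary material.

## 2 Notation, Assumptions, and Identification

### 2.1 Setup

Let $V$ be a finite set of variables. Each has finitely many levels $0,1,\ldots$, and at least two. The set contains a binary treatment $Z$, a binary survival status $S$, an outcome $Y$ whose levels carry distinct numerical values, and a binary response indicator $R$. We observe $Y$ when $R=1$, and all other variables always.

A causal diagram $\Gamma$ on $V$ has directed edges, forming no cycle, and bidirected edges. A *model* for $\Gamma$ sets $v=F_v\{\mathrm{pa}(v)\}$, where $\mathrm{pa}(v)$ denotes the parents of $v$ and $F_v$ is a random response function. There are mutually independent hidden variables, each attached to some vertices, and two vertices share one only if a bidirected edge joins them. Given the hidden variables, the $F_v$ are independent, and the law of $F_v$ depends only on those attached to $v$. Potential outcomes such as $S(z)$ and $Y(z,s)$ are obtained by substitution.

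Throughout, $S$ is a descendant of $Z$, the indicator $R$ has no children, and $Y$ has no child except possibly $R$. An isolated $R$ is equivalent to complete data. We call $Z$ and its descendants *affected*. A set is *connected* if it is connected by its own bidirected edges. The *districts* of a set are its maximal connected subsets.

The principal stratum $G$ equals $ss$ when $S(1)=S(0)=1$, and $s\bar s$ when $S(1)=1$ and $S(0)=0$. Define
$$\Delta_g=E\{Y(1)-Y(0)\mid G=g\}.$$
Then $\Delta_{ss}$ is the SACE. If $S$ instead records treatment uptake, $\Delta_{s\bar s}$ is the complier effect. A parameter is *identifiable* if it takes the same value in any two models that satisfy the stated assumptions, define it, and have the same observed law.

Truncation by death needs no separate treatment. Variables that are undefined after death are drawn as children of $S$, and their descendants are undefined too. No monotonicity is assumed for them. Filling them in with independent uniform draws when $S=0$ gives a model for $\Gamma$ with the same SACE. Conversely, any model can be truncated by discarding these values. The SACE is therefore identifiable from truncated data exactly when it is identifiable in the sense above.

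### 2.2 Assumptions and identification

Let $\mathcal M$ be a set of affected variables that contains $S$ but not $Z$, $Y$ or $R$. Let $\mathcal B$ be the set of its binary members.

**Assumption 1** (Positivity). Every configuration of $V$ has positive probability.

**Assumption 2** (Monotonicity). $v(1)\ge v(0)$ almost surely for every $v\in\mathcal M$.

The usual monotonicity assumption is the case $\mathcal M=\{S\}$. The next condition concerns only how the problem is specified, and is used only for necessity.

**Assumption 3.** (i) If $v\in\mathcal M$ is not a child of $Z$, all its affected parents belong to $\mathcal M$. (ii) If $Y\to R$ is an edge, $Y$ has at least three levels.

Let $A_S$ consist of $S$ and all vertices with a directed path to $S$ that avoids $Z$. Let $A_Y$ consist of $Y$ and all vertices with a directed path to $Y$ that avoids both $Z$ and $S$. Put $A=A_S\cup A_Y$. We set $A^*=A$ if $A_S$ and $A_Y$ intersect or are joined by a bidirected edge, and $A^*=A_Y$ otherwise.

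**Definition 1.** A *fork* at an affected vertex $p$ is a pair of directed paths
$$p\to c\to\cdots\to S,\qquad p\to c'\to\cdots\to Y$$
that share only $p$. We allow $c=S$ and $c'=Y$. The fork is *recanting* if $p\notin\mathcal B\cup\{Z\}$, or if $c$ and $c'$ lie in the same district of $A$.

**Definition 2.** Starting from $V$, allow two moves:

1. Delete a vertex that has no child in the current set. The vertex $R$ may not be deleted in this way while $Y$ is present.
2. Replace the current set by one of its districts.

A connected set is *recoverable* if it can be reached by these moves.

These are the moves of Tian and Pearl (2002), with $R$ treated as a cause of the recorded outcome, as in Nabi et al. (2022).

**Theorem 1.** Under Assumptions 1–3, $\Delta_{ss}$ is identifiable if and only if either every directed path from $Z$ to $Y$ passes through $S$, in which case $\Delta_{ss}=0$, or all of the following hold:

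- (a) there is no recanting fork;
- (b) $Y\to R$ is not an edge;
- (c) every district of $A^*$ is recoverable.

The criterion depends on $\mathcal M$ only through $\mathcal B$, and enlarging $\mathcal M$ shrinks the class of models. The theorem therefore also holds when Assumption 3(i) can be met by adding nonbinary variables to $\mathcal M$. In particular, it covers $\mathcal M=\{S\}$ whenever $Z\to S$ is an edge or no variable between $Z$ and $S$ is binary. Under the usual convention that the numbers of levels of $Y$ and the covariates are unrestricted, it settles the case $\mathcal M=\{S\}$ without Assumption 3.

The criterion can be checked in polynomial time. For (a), one tests each pair of children of each affected vertex for disjoint paths to $\{S,Y\}$, which is a flow problem. For (c), one applies moves that retain the desired district until none changes the set. The order does not matter, because shrinking a set never makes a deletable vertex undeletable or joins two districts.

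**Theorem 2.** Suppose Assumptions 1–3 hold and every district of $A_S$ is recoverable. Then $\Delta_{s\bar s}$ is identifiable if and only if either $Y$ is unaffected or (a)–(c) hold.

The extra hypothesis is the standard graphical condition for identifying the effect of $Z$ on $S$. It holds whenever $Z$ has no bidirected edge.

The same method covers any joint law of potential outcomes under the two treatments.

**Corollary 1.** Consider a diagram with completely observed variables, a binary treatment $Z$, and a set of affected variables other than $Z$ that are assumed monotone, under Assumptions 1, 2 and 3(i). Let $O_0$ and $O_1$ be sets of variables not containing $Z$. Add a monotone binary vertex $S$ with parents $O_0\cup\{Z\}$, a binary vertex $Y$ with parents $O_1$, and an isolated $R$. The joint law of $\{O_0(0),O_1(1)\}$ is identifiable if and only if the enlarged diagram has no recanting fork and every district of $A$ is recoverable.

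This includes the joint laws behind probabilities of causation and behind strata defined by several intermediate variables.

## 3 Estimation

The proof of sufficiency is constructive. Section S1 computes the interventional distribution of each recoverable district from the observed law. Section S2 writes the numerator and denominator of $\Delta_g$ as signed sums of products of these distributions.

The result is a rational function of the observed cell probabilities, with nonzero denominators. By the delta method, its plug-in estimator from $n$ independent patients is $\sqrt n$-consistent and asymptotically normal. The formula never divides by a probability involving $Y$. Applying it to the indicators $1(Y>t)$ and integrating therefore extends it to integrable real-valued outcomes.

## 4 Bounds

Non-identifiability requires only one ambiguous law. It leaves open that the sharp bounds collapse at most laws, as they do in proxy and shadow-variable models. We now rule this out, in a setting that covers all counterfactual probabilities.

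For each $v$, fix a partial order on the configurations of its parents. Let $\mathcal F_v$ be the set of order-preserving response functions. This can express monotonicity, in either direction, along any chosen edges. The trivial order imposes nothing.

A model is *ordered* if $F_v\in\mathcal F_v$ almost surely for all $v$. It is *full* if, in addition, its hidden variables are finite-valued and every member of $\mathcal F_v$ has positive probability given each of their values. Consider a parameter $\Delta=N/\Pi$, where $N$ and $\Pi$ are expectations of functions of $F=(F_v)_{v\in V}$, and $\Pi\neq0$ in full models.

**Theorem 3.** Suppose Assumption 1 holds and $Y\to R$ is absent. Ordered models have explicit parameters $(q,\eta)$ with three properties: the law of $F$ is polynomial in $(q,\eta)$; $q$ and the observed law determine each other; and the full models fill an open set of values of $(q,\eta)$. Moreover:

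1. If the rational function $N/\Pi$ does not involve $\eta$, then $\Delta$ is identifiable among ordered models.
2. Otherwise, there is a nonzero polynomial $h$ such that, for every full model with $h(q)\ne0$, the values of $\Delta$ over full models with the same observed law contain a nondegenerate interval.

Identifiability of any conditional counterfactual probability under monotone structural equations can thus be decided by simplifying one rational function.

Assumptions 2 and 3(i) suggest particular orders. For $v\notin\mathcal M$, use the trivial order. For $v\in\mathcal M$, put $x\prec x'$ for distinct parent configurations if they agree on unaffected parents, $x_u\le x'_u$ for parents $u\in\mathcal M$, and $(x_Z,x'_Z)=(0,1)$ when $Z$ is a parent. Assumption 3(i) makes this a strict partial order. By induction along the diagram, every ordered model satisfies Assumption 2.

**Theorem 4.** Suppose $Y\to R$ is absent and the criterion in Theorem 1 or Theorem 2 fails, under that theorem's hypotheses. With the orders just defined, the second alternative of Theorem 3 holds for the corresponding effect. If there is a recanting fork, there are also two full models with different effects that have the same distribution under every intervention.

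This clarifies the role of proxies. Take complete data, and suppose the diagram implies ignorability and the proxy exclusion in Assumption 4(i) of Li et al. (2024). If their relevance condition holds in one full model, the proxy argument identifies the SACE on an open set of laws. By Theorem 4, the criterion then holds, so the SACE is identifiable without relevance. Whenever the proxy is needed, its exclusion must come from a restriction on the hidden variables, such as the stratum itself carrying all the confounding.

## 5 Application to Trial Diagrams

In these examples $Z$ is randomized. In the first two, survivors' outcomes are completely observed.

**Example 1.** Let $M$ be a marker measured in survivors. The edges are $Z\to S$, $Z\to M$, $S\to M$, $M\to Y$, $S\to Y$ and $S\leftrightarrow Y$. Neither principal ignorability nor the exclusion restriction holds. The only fork has $c=S$ and $c'=M$, which lie in different districts, and
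$$\Delta_{ss}=\sum_m\{\mathrm{pr}(m\mid Z=1,S=1)-\mathrm{pr}(m\mid Z=0,S=1)\}\,E(Y\mid Z=0,S=1,m).$$

**Example 2.** Let $L$ indicate early viral suppression, with $L(1)\ge L(0)$. The edges are $Z\to L$, $Z\to S$, $L\to S$, $L\to Y$, $S\to Y$ and $L\leftrightarrow Y$. Here $L$ is a recanting witness in the sense of Avin et al. (2005), and it is confounded with the outcome. Yet no fork is recanting, and
$$\Delta_{ss}=\frac{\mathrm{pr}(S=1\mid Z=0,L=0)}{\mathrm{pr}(S=1\mid Z=0)}\,(\psi_1-\psi_0),\qquad \psi_z=\sum_l \mathrm{pr}(l\mid z)\,E(Y\mid z,l,S=1).$$
Identification is lost if we add $Z\to Y$, give $L$ a third level, or drop the monotonicity of $L$.

**Example 3.** Add to Example 2 a response mechanism with $Y\leftrightarrow W\leftrightarrow R$, $W\to W'\to R$ and $S\to R$. Given the observed variables, $R$ generally depends on $Y$. We can pass to the district $\{L,Y,W,R\}$, delete $W$, and pass to $\{L,Y\}$, so the SACE remains identifiable. Adding $W\to R$ blocks the deletion and destroys identification.

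## 6 Discussion

We have characterized when a causal diagram and monotonicity identify the survivor and complier average causal effects. The results concern finite-valued covariates and one incompletely observed final outcome.

Neither part of Assumption 3 can simply be dropped. For (i), take $Z\to L\to S$, $L\to Y$ and $Z\to Y$, with binary $L$ and no hidden variables. If $\mathrm{pr}(S=1\mid L)$ varies with $L$, monotonicity of $S$ forces $L$ to be monotone in a known direction. Otherwise, the joint law of $L(0)$ and $L(1)$ is irrelevant. The SACE is thus identifiable even with $\mathcal M=\{S\}$.

For (ii), the treatment can serve as a shadow variable for a binary self-censoring outcome, as in Li et al. (2024). We do not classify these two exceptional situations, or models that restrict the hidden variables to the stratum itself.

# Supplementary Material

The edge $Y\to R$ is absent everywhere except in Section S5. "World $z$" means the intervention $Z=z$, together with the indicated value of $S$ when $Y(z,s)$ is evaluated.

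## S1 What the observed law determines

For $C\subseteq V$, define
$$Q[C](x)=\mathrm{pr}\{F_v(x_{\mathrm{pa}(v)})=x_v\text{ for all }v\in C\}.$$
This is the law of $C$ when all other variables are set by intervention. In particular, $Q[V]$ is the law of $V$, and $Q[C]\ge Q[V]>0$. Summing over a vertex $v$ with no child in $C$ gives $Q[C\setminus v]$.

Disjoint sets not joined by a bidirected edge have independent response functions. Hence $Q[C]$ is the product of $Q[D]$ over the districts $D$ of $C$. List $C$ in topological order as $v_1,v_2,\ldots$, and let $C_i=\{v_1,\ldots,v_i\}$. Telescoping gives the formula of Tian and Pearl (2002):
$$Q[D]=\prod_{i:\,v_i\in D}Q[C_i]/Q[C_{i-1}].\tag{S1}$$

For a recoverable $T$, let $q_T$ consist of the entries of $Q[T]$ in which every vertex with no child in $T$ is at a nonzero level. These entries are indexed by configurations of $T$ and its parents. Let $q$ collect all the $q_T$. This adapts the parametrization of Evans and Richardson (2019).

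**Lemma S1.** The observed law and $q$ determine each other. For every recoverable $T$ with $R\notin T$, the array $Q[T]$ is a polynomial in $q$.

*Proof.* Let $Q^\circ[C]$ be $Q[C]$, restricted to $R=1$ when $C$ contains both $Y$ and $R$. The observed law is the pair $Q^\circ[V]$, $Q[V\setminus Y]$.

We first show, by induction on the moves, that it determines $Q^\circ[C]$ and $Q[C\setminus Y]$ for every reachable $C$. Deleting $Y$ needs no computation. Every other permitted deletion is a summation over available entries. Now pass to a district $D$ of $C$. If $Y\notin D$, then $D$ is a district of $C\setminus Y$, and (S1) applies. If $Y\in D$, then (S1) gives $Q[C\setminus D]$, and we divide both arrays by it. When $R\notin D$, the restriction to $R=1$ loses nothing, since $R$ has no children. As $q_T$ is part of $Q^\circ[T]$, the observed law determines $q$.

Conversely, $Q^\circ[C]$ is a polynomial in $q$ for each reachable $C$, by induction on $|C|$. If $C$ is disconnected, multiply over its districts. If $C$ is connected, consider an entry of $Q^\circ[C]$ outside $q_C$. Some childless vertex $v$ is at level $0$, and this vertex is deletable, because $R=1$ whenever $Y$ and $R$ are both present. The entry equals an entry of $Q^\circ[C\setminus v]$ minus the entries with $v\ne0$. A second induction, on the number of childless vertices at level $0$, finishes the proof. ∎

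## S2 Proof of sufficiency in Theorems 1 and 2

The cases of a zero effect are immediate. Otherwise write $\Delta_g=N_g/\Pi_g$, where monotonicity gives
$$\begin{aligned}N_{ss}&=E[\{Y(1,1)-Y(0,1)\}S(0)],&\Pi_{ss}&=E\{S(0)\},\\ N_{s\bar s}&=E[\{Y(1,1)-Y(0,0)\}\{S(1)-S(0)\}],&\Pi_{s\bar s}&=E\{S(1)-S(0)\}.\end{aligned}\tag{S2}$$
The variable $Y(z,s)$ is a function of $(F_v)_{v\in A_Y}$, and $S(z)$ is a function of $(F_v)_{v\in A_S}$.

If $A^*=A_Y$, these two collections are independent. Then $\Delta_g$ is a difference of means of $Y(z,s)$. The law of $Y(z,s)$ is a margin of $Q[A_Y]$, which is identified by (c) and Lemma S1.

Now let $A^*=A$. All quantities in (S2) are linear in the probabilities
$$\theta=\mathrm{pr}\{Y(z,s)=y,\ S(z')=s\}.$$
For the term containing $Y(0,0)$, write $S(1)-S(0)=\{1-S(0)\}-\{1-S(1)\}$. It suffices to identify $\theta$.

*Step 1: partition $A$ into blocks.* Work in the directed graph on $A$ with the edges out of $S$ removed. Say that $v$ *dominates* $u$ if every directed path from $u$ to $\{S,Y\}$ contains $v$. Domination is reflexive and transitive. The dominators of $u$ lie on one path, and each dominates the earlier ones. Let $t(u)$ be the last of them. Call $t$ a *top* if $t(t)=t$, and call $\{u:t(u)=t\}$ its *block*. Both $S$ and $Y$ are tops. We call the other tops *inner*.

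Three facts follow.

1. If $u$ is not a top, then $t(u)$ dominates each child of $u$. So all its children lie in its block.
2. Two vertices in different blocks have no common dominator. By Menger's theorem, they have vertex-disjoint paths to $\{S,Y\}$.
3. An inner top has children in at least two blocks. Otherwise the top of their common block would dominate it.

By facts 2 and 3, there is a fork at every affected inner top. Condition (a) therefore puts each of them in $\mathcal B$. Fact 2 and (a) also give the following property.

(∗) If $p$ is $Z$ or an affected inner top, the children of $p$ in any one district of $A$ all lie in one block.

*Step 2: evaluate each block in one world.* Let $\phi_t(w,x)$ be the value of $t$ obtained by running the equations of its block with inputs $Z=w$, $S=s$ and the other inner tops set to $x$. By fact 1, the block has no further inputs. Almost surely, the indicator of the event defining $\theta$ equals
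$$\sum_{x^0,x^1}1\{\phi_Y(z,x^z)=y\}\,1\{\phi_S(z',x^{z'})=s\}\prod_{t\text{ inner}}J_t,$$
where $J_t=1\{\phi_t^0=x^0_t,\ \phi_t^1=x^1_t\}$ and $\phi^w_t=\phi_t(w,x^w)$. The sum has $x^0_t=x^1_t$ for unaffected $t$, and $x^0_t\le x^1_t$ for affected $t$.

For unaffected $t$, the two conditions in $J_t$ coincide. For affected $t$, replace $J_t$ by
$$\begin{cases}1(\phi_t^0=1),&(x_t^0,x_t^1)=(1,1),\\ 1(\phi_t^1=0),&(x_t^0,x_t^1)=(0,0),\\ 1(\phi_t^1=1)-1(\phi_t^0=1)=1(\phi_t^0=0)-1(\phi_t^1=0),&(x_t^0,x_t^1)=(0,1).\end{cases}\tag{S3}$$
The last line is the differencing argument of Imbens and Angrist (1994). To see that the product is unchanged, make the replacements in topological order. If an earlier $J$ is zero, the product stays zero. Otherwise $\phi^w_t=t(w)$ for both $w$, and (S3) equals $J_t$ because $t(0)\le t(1)$.

*Step 3: make the values consistent within districts.* Expand the differences in reverse topological order. In each resulting term, every block is evaluated in one world.

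When we reach a top $t$ with $(x_t^0,x_t^1)=(0,1)$, its children in its own district lie in a single block, by (∗). In the current term, that block has already been assigned a world $w$, so it reads the value $x^w_t=w$. Use the form of (S3) in which $t$ has output $w$. If there are no such children, use either form.

Finally, sum over the values of the vertices that are not tops. Each term is now a signed product of indicators $1\{F_v(\text{input})=\text{output}\}$, one for each $v\in A$. Within a district, each variable has a single value:

- for $Z$ and affected inner tops, by (∗) and the choice just made;
- for vertices that are not tops, by fact 1;
- for $S$, $Y$ and unaffected tops, by construction.

The expectation of each term is therefore a signed product of entries of the $Q[D]$, over the districts $D$ of $A$. These are identified by (c) and Lemma S1. ∎

## S3 Proof of Theorem 3

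Write $\mathbf 0$ and $\mathbf 1$ for constant response functions, and $\delta$ for a point mass. The *kernel* of a signed measure $g$ on $\mathcal F_v$ is $g(a\mid x)=g\{f:f(x)=a\}$.

*Step 1: all kernels occur.* Every array $k(a\mid x)$ with $\sum_a k(a\mid x)=0$ for all $x$ is the kernel of a signed measure of mass zero. To see this, list the parent configurations along a linear extension of their order. A function that equals $0$ up to some position and $a$ afterwards belongs to $\mathcal F_v$. Differences of point masses at consecutive such functions have kernels $1(x=x_i)(\delta_a-\delta_0)$. These span the required arrays.

*Step 2: free coordinates.* For connected $T$ and functions $f_v\in\mathcal F_v\setminus\{\mathbf 0\}$, define
$$m_T(f)=\mathrm{pr}(F_v=f_v\text{ for all }v\in T).$$
For a disconnected set, the corresponding probability is a product over districts. By inclusion–exclusion, the law of $F$ is a polynomial in the vector $m$ of all these coordinates.

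Every real vector $m$ similarly defines a *signed model*. This is a signed measure of mass one whose margins factorize over disjoint sets not joined by a bidirected edge. The correspondence between vectors and signed models is bijective.

We claim that the full models fill an open set of values of $m$. The argument is a counterfactual analogue of the dimension theorem of Evans (2018). Start from a full model. For each pair $(T,f)$, choose a bidirected spanning tree of $T$ and attach a new independent uniform sign to each of its edges. Let $\xi_v^{T,f}$ be the product of these signs at $v$, with an empty product equal to one. Add to the conditional law of $F_v$ the measure
$$\sum_{(T,f):\,v\in T}\epsilon_v^{T,f}\,\xi_v^{T,f}\,(\delta_{f_v}-\delta_{\mathbf 0}).$$
For small coefficients, the result is again a full model. Put $\tau_T(f)=\prod_{v\in T}\epsilon_v^{T,f}$. Every sufficiently small vector $\tau$ is attainable.

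Expand the product of the conditional laws over a connected set $C$. Suppose a term uses $(T,f)$ at some but not all vertices of $T$. Then the sign on some tree edge appears exactly once, and the term has mean zero. The new value of $m_C(f)$ is therefore
$$m_C(f)+\tau_C(f)+\text{a polynomial in }(\tau_T)_{T\subsetneq C}\text{ with no constant term}.$$
This triangular map has a polynomial inverse, which proves the claim.

*Step 3: separate the observed coordinates.* For recoverable $T$,
$$q_T=L_T(m_T)+\text{a polynomial in }(m_{T'})_{T'\subsetneq T},$$
where $L_T$ is a fixed linear map. We show that $L_T$ is onto.

Adding a product $\bigotimes_{v\in T}g_v$ of mass-zero measures to the law of $(F_v)_{v\in T}$ leaves all its proper margins unchanged. It changes $Q[T](w)$ by $\prod_v g_v(w_v\mid w_{\mathrm{pa}(v)})$. Fix an index $x$ of $q_T$. By Step 1, we can give $g_v$ the kernel
$$1(w_{\mathrm{pa}(v)}=x_{\mathrm{pa}(v)})\,(\delta_{x_v}-\delta_{x'_v}),$$
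where $x'_v\ne x_v$, and $x'_v=0$ if $v$ has no child in $T$. The product vanishes unless $w$ and $x$ agree on every parent of a vertex of $T$. Among the indices of $q_T$, it therefore equals $1(w=x)$. This proves surjectivity.

For recoverable $T$, choose linear coordinates $\eta_T$ of $m_T$ that complete $L_T$ to an invertible map. For other connected $T$, put $\eta_T=m_T$. The map $m\mapsto(q,\eta)$ is triangular with respect to inclusion, so it is a polynomial bijection with a polynomial inverse. Together with Lemma S1 and Step 2, this gives the three stated properties.

*Step 4: the two alternatives.* If $N/\Pi$ does not involve $\eta$, reduction to lowest terms gives
$$N=H(q,\eta)N_0(q),\qquad \Pi=H(q,\eta)\Pi_0(q)\tag{S4}$$
for polynomials $H$, $N_0$ and $\Pi_0$. Wherever $\Pi\ne0$, we have $\Delta=N_0(q)/\Pi_0(q)$, which is identified.

Otherwise, some polynomial $\Pi\,\partial N/\partial\eta_j-N\,\partial\Pi/\partial\eta_j$ is nonzero. Let $h(q)$ be one of its nonzero coefficients as a polynomial in $\eta$. If $h(q)\ne0$, then $\Delta(q,\cdot)$ is nonconstant on every ball on which it is defined. Around a full model, a small ball consists of full models, and all of them have the same observed law. Its image under $\Delta$ is a nondegenerate interval. ∎

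## S4 Proof of Theorem 4

Use the orders defined before Theorem 4. Rescale $Y$ so that its levels $0$ and $1$ have values $0$ and $1$.

On a shortest directed path from $Z$, each vertex admits the response function $1(\text{predecessor}\ge1)$. For the first vertex this is clear. A later vertex is not a child of $Z$, so if it belongs to $\mathcal M$, then so does its predecessor. In particular, both strata have positive probability in every full model.

Theorem 3 lets us test dependence on $\eta$ at signed models, where the calculations are simple.

**Lemma S2.** Let $N$ and $\Pi$ depend only on the law of $(F_v)_{v\in A}$, and evaluate them at a signed model $P$. Let $T\subseteq A$ be connected, and let $g_v$, $v\in T$, have mass zero. Let $N'$ and $\Pi'$ be the corresponding integrals against
$$P'=\Big(\bigotimes_{v\in T}g_v\Big)\otimes P_{V\setminus T},$$
where $P_{V\setminus T}$ is the margin of $P$. Suppose that either

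- (α) $\prod_{v\in T}g_v(x_v\mid x_{\mathrm{pa}(v)})=0$ for all $x$, or
- (β) $T$ is a district of $A$ that is not recoverable.

If $N'\Pi\ne N\Pi'$, then $N/\Pi$ involves $\eta$.

*Proof.* Adding $P'$ changes only the margins that contain $T$. Since $T$ is connected, $P+P'$ is a signed model. Under (α), it has the same $Q[C]$ as $P$ for every $C$, and hence the same $q$.

Under (β), give $\eta_T=m_T$ its value under $P+P'$, and hold all other coordinates of $(q,\eta)$ fixed. By triangularity, $m_C$ changes only for $C\supseteq T$. The only connected subset of $A$ containing $T$ is $T$ itself. The resulting signed model thus agrees with $P+P'$ on $A$.

In both cases, the pairs $(N,\Pi)$ and $(N+N',\Pi+\Pi')$ occur at the same $q$. Under (S4), this would force $N'\Pi=N\Pi'$. ∎

Write $E'$ for integration against $P'$. Unless stated otherwise, $P$ is a product of measures $\mu_v$ of mass one, with $\mu_v=\delta_{\mathbf 0}$ where unspecified. We always integrate one vertex at a time, in reverse topological order. If the current integrand evaluates $F_v$ at only one parent configuration, only its kernel matters.

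*Case 1: a fork at $p\notin\mathcal B\cup\{Z\}$.* Give each vertex after $p$ on the two branches the kernel of the rule $1(\text{predecessor}=1)$. Step 1 of Section S3 permits this. Take a shortest path from $Z$ to $p$, and give its interior vertices the function $1(\text{predecessor}\ge1)$.

Let $f_{ab}$ be the response function of $p$ that equals $a$ when its predecessor on this path is $0$, and $b$ otherwise. Set $b=2$ if $p$ has at least three levels. Otherwise $p\notin\mathcal M$, and we set $b=0$. All four functions in
$$g_p=\delta_{f_{11}}-\delta_{f_{01}}-\delta_{f_{1b}}+\delta_{f_{0b}}$$
belong to $\mathcal F_p$. This measure has kernel zero, so (α) holds with $T=\{p\}$, and $\Pi'=0$. Moreover,
$$E'\{Y(z,s)S(z')\}=E'[1\{p(z)=p(z')=1\}]=1(z\ne z').$$
Thus $N'_{ss}=1$ and $N'_{s\bar s}=-2$. Taking $\mu_p=\delta_{f_{11}}$ gives $\Pi_{ss}=1$, and taking $\mu_p=\delta_{f_{01}}$ gives $\Pi_{s\bar s}=1$. Lemma S2 applies.

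*A construction for the remaining cases.* Choose roots in $A$, including $S$ and $Y$. Let every other vertex of $A$ point to one of its children in $A$. This partitions $A$ into trees. Give each vertex a weight $\rho_v$, equal to $1$ unless specified. A weight may depend on $Z$ or a root, when these are parents of $v$. Let $g_v$ have kernel
$$\rho_v(x)\prod_{u\text{ points to }v}1(x_u=1)\;(\delta_1-\delta_0),$$
and put $\mu_v=\delta_{\mathbf 0}+g_v$. Successive integration gives two rules, valid under both $P$ and $P'$.

- Suppose a tree enters the integrand only through the factor $1(\text{root}=1)$ in one world. Then this factor is replaced by the product of the tree's weights in that world. The same holds for the factor $Y(z,s)$.
- A tree that does not enter contributes its total mass $e$. Under $P$, $e=1$. Under $P'$, $e=0$ if the tree meets $T$, and $e=1$ otherwise.

*Case 2: a fork at $p\in\mathcal B\cup\{Z\}$, with $c$ and $c'$ in one district $T$ of $A$.* Let the vertices after $p$ on the branches point along the branches. If $p\ne Z$, make $p$ a third root. Let a path from $Z$ to $p$ point along itself, and give its first vertex after $Z$ the weight $x_Z$.

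Set $\rho_c=1(x_p=0)$ and $\rho_{c'}=1(x_p=1)$. Their product vanishes, so (α) holds and $\Pi'=0$. For all ordered response functions, $p(0)\le p(1)$, and
$$1\{p(1)=1,\ p(0)=0\}=p(1)-p(0).$$
Since $p(z)$ integrates to $z$, we obtain
$$E'\{Y(z,s)S(z')\}=E'[1\{p(z)=1,\ p(z')=0\}]=1(z=1,\ z'=0).\tag{S5}$$
Hence $N'_{ss}=1$ and $N'_{s\bar s}=-1$. Under $P$, the variable $S(z)$ integrates to $1-z$, so $\Pi_{ss}=1$ and $\Pi_{s\bar s}=-1$. Lemma S2 applies.

The calculation (S5) did not use $c,c'\in T$. It holds for any fork at a vertex of $\mathcal B\cup\{Z\}$ and any $T$, and it also holds under $P$.

*Case 3: the SACE, with no recanting fork and a non-recoverable district $T$ of $A^*$.* Condition (β) holds. Because the criterion fails, some directed path from $Z$ to $Y$ avoids $S$. Hence $Z$ has a child $d\in A_Y$.

In this case use $\mu_S=\delta_{\mathbf 1}+g_S$. The factor $S(0)$ then integrates to $e_S$ plus the product of the weights in its tree. Here $e_r$ denotes the mass of the tree with root $r$. However the pointers are chosen below, vertices of $A_S\setminus A_Y$ belong to the tree of $S$, and vertices of $A_Y\setminus A_S$ belong to the tree of $Y$.

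Suppose first that $A_S\cap A_Y\ne\emptyset$. Take a topological order that lists unaffected vertices first. Let $u$ be the last vertex of the intersection, and make it a third root. It has children $c\in A_S\setminus A_Y$ and $c'\in A_Y\setminus A_S$.

If $u$ is unaffected, so is the whole intersection, and $d$ belongs to the tree of $Y$. Put $\rho_u=1/2$ and $\rho_c=\rho_{c'}=1(x_u=1)$, and multiply $\rho_d$ by $x_Z$. The integrals defining $N_{ss}$ and $\Pi_{ss}$ are
$$\tfrac12(1+e_S)\qquad\text{and}\qquad e_Y\big(e_Se_u+\tfrac12\big).\tag{S6}$$

If $u$ is affected, there is a fork at $u$, so $u\in\mathcal B$. Let a path from $Z$ to $u$ point along itself, and give its first vertex after $Z$ the weight $(1+x_Z)/2$. Put $\rho_c=1(x_u=0)$ and $\rho_{c'}=1(x_u=1)$. Since $\{u(1)-u(0)\}1\{u(0)=0\}=u(1)-u(0)$, the two integrals are
$$\tfrac12(1+e_S)\qquad\text{and}\qquad e_Y\big\{e_u(1+e_S)-\tfrac12\big\}.\tag{S7}$$

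In both (S6) and (S7), $P$ gives $N=1$ and $\Pi=3/2$. Under $P'$, at least one of $e_S,e_Y,e_u$ is zero, so $N'\ge1/2$ and $\Pi'\le1/2$. Therefore $N'\Pi\ge3/4>N\Pi'$.

Suppose next that $A_S\cap A_Y=\emptyset$. Use the roots $S$ and $Y$, and put $\rho_d=x_Z$. If $T$ meets $A_Y$, then $\Pi=2$, $N'=1+e_S$ and $\Pi'=0$, which suffices.

Otherwise $T\subseteq A_S$, so $A^*=A$. There is then an edge $a\leftrightarrow b$ with $a\in A_S$ and $b\in A_Y$, and neither endpoint is in $T$. Attach a hidden fair coin $u\in\{0,1\}$ to this edge, and multiply $\rho_a$ and $\rho_b$ by $u$. Averaging over the coin gives a signed model. Formula (S6) holds with $e_u=1$, and the same inequality follows.

*Case 4: the complier effect, with no recanting fork and a non-recoverable district $T$ of $A^*$.* By the hypothesis of Theorem 2 and Lemma S1, $\Pi_{s\bar s}$ depends only on $q$. It suffices to apply Lemma S2 to $N_{s\bar s}$ with denominator $1$, that is, to show $N'\ne0$.

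If a path from $Z$ to $Y$ avoids $S$, there is a fork at its last common vertex with a path from $Z$ to $S$. Then (S5) gives $N'=-1$. Otherwise, take a path from $Z$ through $S$ to $Y$, with roots $S$ and $Y$ and pointers along the path. Give weight $x_Z$ to the vertex after $Z$, and weight $x_S$ to the vertex after $S$. Then $E'\{Y(z,s)S(z')\}=sz'$, so $N'=1$.

These cases prove the first assertion. For the second, fix the measures $g_v$ from Case 1 or Case 2. As a function of $P$, the quantity $N'\Pi-N\Pi'$ is a nonzero polynomial in $m$, so it is nonzero at some full model. By openness, $P+\epsilon P'$ is the law of a full model for small $\epsilon\neq0$. It has a different effect and, by (α), the same $Q[C]$ for every $C$. ∎

## S5 Proof of necessity in Theorems 1 and 2

If $Y\to R$ is absent, necessity follows from Theorem 4, since a nonzero polynomial cannot vanish on an open set.

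Suppose the edge is present and we are not in the zero-effect case. If there is a recanting fork, apply Theorem 4 to the submodel that ignores the edge.

Otherwise, (S5) or the last construction of Case 4 shows that $N_g\neq0$ at some product signed measure. As $N_g$ is polynomial in the factors, it is nonzero at some full model without hidden variables. In that model,
$$N_g=\sum_x\nu(x)E\{F_Y(x)\},$$
where $\nu(x)$ is the probability that $G=g$ and the parents of $Y$ equal $x$ under treatment, minus the same probability under control. Thus $\sum_x\nu(x)=0$, and $\nu(x^*)\ne0$ for some $x^*$.

Redefine $F_Y(x)$ to have the uniform law $p_0$ for $x\ne x^*$, and the law $p_1=p_0+\epsilon(\delta_1-\delta_0)$ at $x^*$, for small $\epsilon>0$. Let $R$ be an independent fair coin. The effect is now $\epsilon\nu(x^*)/\Pi_g\ne0$.

By Assumption 3(ii), we can define $w=(1,1,-2,0,\ldots,0)$ on the levels of $Y$. It has mean zero under both $p_0$ and $p_1$. Form a second model by replacing $p_j(y)$ with $p_j(y)\{1+\epsilon w(y)\}$ and setting
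$$\mathrm{pr}(R=1\mid Y=y)=\frac{1}{2\{1+\epsilon w(y)\}}.$$
Both models satisfy Assumptions 1 and 2. They agree on every cell with $R=1$ and on the law of $V\setminus\{Y,R\}$, so they have the same observed law. The second effect is $1+\epsilon$ times the first. ∎

## S6 Proof of Corollary 1

In the enlarged diagram,
$$E\{Y(1)S(0)\}=\sum_{o_0,o_1}\mathrm{pr}\{O_0(0)=o_0,\ O_1(1)=o_1\}\,b(o_0)\,a(o_1),$$
where $a(o_1)=\mathrm{pr}(Y=1\mid o_1)$ and $b(o_0)=\mathrm{pr}(S=1\mid Z=0,o_0)$ are identified. Any original model can be extended with arbitrary values of $a$ in $(0,1)$ and $b$ in $(0,1/2)$. To make $S$ monotone, give it probability $1/2$ under treatment and generate it from a single uniform variable. Hence the joint law is identifiable exactly when this expectation is.

Under the stated conditions, the identification of $\theta$ in Section S2 applies. If there is a recanting fork, Cases 1 and 2 of Section S4 give $E'\{Y(1)S(0)\}=1$. If a district $T$ of $A$ is not recoverable, the tree construction with roots $S,Y$ and all weights equal to $1$ gives the same value. Lemma S2 with denominator $1$, followed by Theorem 3, shows that the expectation is not identifiable. ∎
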